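\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)},itemsep=3pt,topsep=5pt}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\newcommand\La{\Lambda}
\newcommand\kk{\Bbbk}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbS{\mathbb S}
\newcommand\bbT{\mathbb T}
\newcommand\bbP{\mathbb P}
\newcommand\Gm{\mathbb G_m}
\newcommand\calD{\mathcal D}
\newcommand\calE{\mathcal E}
\newcommand\calO{\mathcal O}
\newcommand\calS{\mathcal S}
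\newcommand\calT{\mathcal T}
\newcommand\Db{\mathcal D^{\mathrm b}}
\newcommand\oL{\otimes^{\mathbf L}}
\renewcommand\mod{\operatorname{mod}}
\newcommand\umod{\operatorname{\underline{mod}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\prj}{prj}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\DPic}{DPic}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\dr}{dr}
\DeclareMathOperator{\tr}{tr}

\title[Multifold extensions in finite global dimension]{Derived equivalence
classification of twisted multifold extensions of algebras of finite global
dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

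\begin{abstract}
Twisted multifold extensions have been classified up to derived equivalence when
the base algebra is piecewise hereditary of tree or affine type. We treat base
algebras $B$ of arbitrary finite global dimension. We attach to $B$ a derived
invariant, its drift, which measures how fast the Serre functor moves degrees in
the nontrivial gradings of $B$. When the folding numbers are at least the inverse
of the drift, the derived category of the base, the folding number and the
conjugacy class of the twist form a complete invariant, both for derived
equivalence and for stable equivalence of Morita type. Moreover, every stable
equivalence of Morita type between two such extensions lifts to a derived
equivalence. No restriction on the folding numbers is needed if $HH^1(B)=0$, if
$B$ is derived equivalent to a smooth projective variety, or if both bases are
piecewise hereditary. For large folding numbers the same invariant classifies the
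triangulated stable categories.
\end{abstract}

\maketitle

\section{Introduction and the classification theorem}\label{sec:intro}

Asashiba classified twisted multifold extensions of piecewise hereditary algebras
up to derived and stable equivalence, first in tree type \cite{Asa02} and recently
in affine type \cite{Asa26}. In both cases the complete invariant consists of the
derived category of the base algebra, the folding number, and the conjugacy class
of the twist. The proofs read these data from a component $\bbZ Q$ of the stable
Auslander--Reiten quiver. In affine type the morphisms in this component are also
needed, as the examples of \cite{AIS} show. For a general base algebra there is no
such component. The purpose of this paper is to obtain the classification without
any hereditary hypothesis.

We begin with the notation. The field $\kk$ is algebraically closed, of any
characteristic. Algebras are finite-dimensional, basic and connected, modules are
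finite-dimensional right modules, and functors are $\kk$-linear. Let $\widehat B$
be the repetitive category of an algebra $B$ and $\nu_B$ its Nakayama
automorphism. An automorphism $\phi$ of $B$, regarded as a category, has a
standard lift $\widehat\phi$ to $\widehat B$. For $n\geq1$ the selfinjective
algebra
\[
 T_\phi^n(B)=\widehat B/\langle\widehat\phi\,\nu_B^n\rangle
\]
is the \emph{twisted $n$-fold extension} with \emph{base} $B$ and \emph{folding
number} $n$. For $n=1$ and $\phi=1$ it is the trivial extension $B\ltimes DB$.
As in \cite{Asa26}, \emph{piecewise hereditary} means derived equivalent to a
hereditary algebra.

Throughout the paper we compare two extensions
\[
 \La=T_\phi^n(B),\qquad \La'=T_\psi^{n'}(B'),
\]
where $B$ and $B'$ have finite global dimension. We write $\Phi$ and $\Psi$ for
the derived autoequivalences induced by $\phi$ and $\psi$.

\begin{dfn}\label{def:type}
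The extensions $\La$ and $\La'$ \emph{have the same type} if $n=n'$ and there is
a standard equivalence $U:\Db(\mod B)\to\Db(\mod B')$ with $U\Phi\cong\Psi U$.
\end{dfn}

For bases of affine type this is the equality of the triples in
\cite[Definition~1.1]{Asa26}. In general the type is not an invariant of the
algebra $\La$, because bases that are not derived equivalent can have isomorphic
trivial extensions (Example~\ref{ex:cut}). We shall see that such a failure always
comes from a grading of $B$ in which the Serre functor $\bbS=-\oL_BDB$ moves
degrees slowly.

By a \emph{grading} of $B$ we mean a $\bbZ$-grading of the category $B$. It is
\emph{trivial} if there are integers $a_x$ such that each $B(x,y)$ is concentrated
in degree $a_y-a_x$. A grading of $B$ induces an internal grading on each
cohomology module $H^i(\bbS^jB)$.

\begin{dfn}\label{def:drift}
The \emph{drift} of a grading $\delta$ of $B$ is
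\[
 \dr(\delta)=\limsup_{j\to\infty}\frac1j
 \max\{h\mid H^i(\bbS^jB)_h\neq0\text{ for some }i\}.
\]
The \emph{drift} $\dr(B)$ of $B$ is the infimum of $\dr(\delta)$ over all
nontrivial gradings. It is $\infty$ if there is no such grading. We call $B$
\emph{pure} if there is a real number $\sigma\geq0$ such that the cohomology of
$\bbS^jB$ lies in cohomological degrees $-\sigma j+o(j)$ as $j\to\infty$.
\end{dfn}

Purity says that the upper and lower Serre dimensions of \cite{EL} agree. It holds
for piecewise hereditary algebras, for higher representation infinite algebras,
and for fractionally Calabi--Yau algebras.

\begin{thm}\label{thm:main}
Assume that at least one of the following conditions holds:
\begin{enumerate}[label=\textup{(\Alph*)}]
\item $n'\dr(B)\geq1$;
\item $\dr(B)>0$, and both $B$ and $B'$ are pure.
\end{enumerate}
Then the following statements are equivalent:
\begin{enumerate}
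\item $\La$ is derived equivalent to $\La'$;
\item $\La$ is stably equivalent of Morita type to $\La'$;
\item $\La$ and $\La'$ have the same type.
\end{enumerate}
Moreover, every stable equivalence of Morita type between $\La$ and $\La'$ is
induced by a standard derived equivalence. If $n\geq\max\{2,\,2\gldim B\}$, the
three statements are also equivalent to
\begin{enumerate}[label=\textup{(2$'$)}]
\item $\umod\La$ and $\umod\La'$ are triangle equivalent.
\end{enumerate}
\end{thm}

Condition (A) asks nothing of $B'$ beyond finite global dimension, and neither
condition involves the twists. The next theorem makes the conditions explicit. The
graded Coxeter polynomial $p_\delta(x,z)$ is computed from the graded Cartan
matrix; see \eqref{eq:coxeter}.

\begin{thm}\label{thm:bounds}
The drift is a derived invariant. Let $l$ be the number of simple $B$-modules.
\begin{enumerate}
\item If $\Out^0(B)$ is unipotent, in particular if $HH^1(B)=0$, then
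$\dr(B)=\infty$.
\item If $B$ is the endomorphism algebra of a tilting complex on a smooth
projective variety, then $\dr(B)\geq1$.
\item If $B$ is triangular and $p_\delta(x,z)$ depends on $z$ for every nontrivial
grading $\delta$, then $\dr(B)\geq1/l$.
\item If $B$ is piecewise hereditary, then $\dr(B)\geq1/l$.
\end{enumerate}
\end{thm}

In cases (1) and (2), Theorem~\ref{thm:main} therefore applies to all folding
numbers, all twists, and every $B'$. Case (1) includes the strongly simply
connected algebras and the incidence algebras of posets with a least element. Case
(2) gives a reconstruction theorem for Fano varieties from selfinjective algebras
(Corollary~\ref{cor:fano}). By case (4) and condition (B), the theorem applies to
any two piecewise hereditary bases. In particular it contains the derived
equivalence criteria of \cite{Asa02} and \cite{Asa26}.

The implication from (3) to (1) in Theorem~\ref{thm:main} is due to Asashiba
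\cite{Asa02,Asa26}, and goes back to Rickard \cite{Ric89} for trivial extensions.
The new assertions are its converse, the lifting statement, and the equivalence
with (2$'$). Lifting theorems for representation-finite algebras are proved in
\cite{Asa03,CKL}. Beyond piecewise hereditary bases, the closest classification
results concern Brauer graph algebras \cite{LCLX} and their fractional versions
\cite{Xing}, and these algebras are tame.

We use Rouquier's theorem \cite{Rou} that gradings can be transported along stable
equivalences of Morita type. The idea of comparing two presentations of an orbit
category by means of gradings on the base algebras is due to Amiot and Oppermann
\cite{AO}, who used it for cluster categories. In our setting the covering of
$\La'$ produces a grading $\delta$ of $B$. The main observation is that the
degree shift on the side of $\La'$ is essentially $(\bbS[1])^{n'}$, and so moves
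cohomological degrees in one fixed direction. This forces $\dr(\delta)<1/n'$. Once
$\delta$ is known to be trivial, a count of dimensions recovers the base, and the
$n$th power of the Nakayama functor recovers the twist, as it does in
\cite{Asa26}.

Section~\ref{sec:prelim} collects the conventions and the results that we quote.
In Section~\ref{sec:model} we construct the grading $\delta$. In
Section~\ref{sec:recover} we bound its drift and recover the type.
Section~\ref{sec:lift} proves the lifting statement and Theorem~\ref{thm:main}.
Theorem~\ref{thm:bounds} is proved in Section~\ref{sec:bounds}.
Section~\ref{sec:examples} contains applications and describes what remains open.
Appendix~\ref{app:triangle} treats triangle equivalences that are not given by a
bimodule, and is needed only for (2$'$).

\section{Preliminaries and conventions}\label{sec:prelim}

We follow \cite[Section~2]{Asa26} for repetitive and orbit categories. The objects
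$x^{[i]}$ of $\widehat B$ with a fixed $i$ form the $i$th \emph{layer}. The
projective module $\widehat B(-,x^{[i]})$ has its top in layer $i$ and its socle
in layer $i-1$. Put
\[
 \calD=\Db(\mod B),\qquad \calS=\umod\La,\qquad d=\gldim B.
\]
A prime refers to the corresponding object for $\La'$. We write $\bbS$ for the
Serre functor of any triangulated category that occurs, and put $N=\bbS[1]$. On a
stable module category, $N$ is the Nakayama functor. Every triangle equivalence
commutes with $\bbS$ and $N$ up to natural isomorphism.

Let $J:\calD\to\Db(\mod\widehat B)$ be extension by zero from layer $0$. By
Happel's theorem \cite[Theorem~II.4.9]{Hap}, $J$ induces an equivalence
$\calD\to\umod\widehat B$, which we treat as an identification. The automorphisms
$\widehat\phi$ and $\nu_B$ then act as $\Phi$ and $N$. Hence the generator
$\widehat\phi\nu_B^n$ acts as
\[
 G=\Phi N^n.
\]

The covering $\widehat B\to\La$ gives $\La$ a grading with
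$\gr\La=\mod\widehat B$. We call it the \emph{covering grading}, and choose its
sign so that $G$ is the degree shift $(-1)$. Here $Y(h)_i=Y_{h+i}$. Thus $\calD$
is the stable category of graded $\La$-modules, and the stable pushdown functor
$P:\calD\to\calS$ forgets the grading. There are natural isomorphisms
\begin{equation}\label{eq:cover}
 \calS(PY,PZ)\cong\bigoplus_{e\in\bbZ}\calD(Y,G^eZ),\qquad
 PG\cong P,\qquad P\bbS\cong\bbS P.
\end{equation}
The functor $P$ preserves indecomposability. Two indecomposable objects have
isomorphic images exactly when they lie in one $G$-orbit. See \cite{GG} for these
facts.

Take the objects in layers $0,\dots,n-1$ as the objects of $\La$. The morphisms of
degree zero between objects of layer $0$ form a copy of $B$. All other homogeneous
components of the spaces $\La(x,y)$ span an ideal $I$ with $\La/I=B$. The functor
$P$ is induced by restriction along $\La\to B$.

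Suppose that $Y\in\calD$ has cohomology in degrees $[a,b]$ and that $m\geq0$. Then
\begin{equation}\label{eq:amplitude}
\begin{aligned}
 \bbS^mY&\text{ has cohomology in degrees }[a-dm,\,b],\\
 \bbS^{-m}Y&\text{ has cohomology in degrees }[a,\,b+dm].
\end{aligned}
\end{equation}
The functor $\Phi$ does not change cohomological degrees.

\begin{lem}\label{lem:gap}
The functor $P$ induces an isomorphism $B\cong\End(PB)$, and
$\calS(PB,PB[i])=0$ for $0<|i|<n$. If $n>d$, then $P$ is fully faithful on
$\mod B$.
\end{lem}

\begin{proof}
Let $M$ be a $B$-module. By \eqref{eq:amplitude}, the cohomology of $G^eM$ lies in
degrees $\leq-n$ if $e>0$, and in degrees $\geq n$ if $e<0$. All the assertions
now follow from \eqref{eq:cover}.
\end{proof}

A $\bbZ$-grading of an algebra $A$ is the same as a cocharacter
$\Gm\to\Aut(A)$. A grading of $B$ is trivial exactly when its cocharacter consists
of inner automorphisms. The following lemma is well known.

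\begin{lem}\label{lem:gradable}
Let $A$ be a graded algebra and $M$ an indecomposable $A$-module. If $M$ is
isomorphic to its twist by every $c\in\Gm$, then $M$ admits a grading. This
applies when $\Ext^1_A(M,M)=0$.
\end{lem}

\begin{proof}
Consider the closed subgroup of $\Gm\times\GL(M)$ consisting of the pairs $(c,f)$
such that $f(ma)=c^hf(m)a$ for all $m\in M$ and $a\in A_h$. It maps onto $\Gm$,
and hence so does a maximal torus. It therefore has a cocharacter lying over
$c\mapsto c^r$ for some $r>0$. The weight spaces satisfy
$M_iA_h\subseteq M_{i+rh}$. Since $M$ is indecomposable, all weights are congruent
modulo $r$, and reindexing gives a grading.

If $\Ext_A^1(M,M)=0$, the orbit of $M$ in the module variety is open. The elements
$c$ that fix the isomorphism class of $M$ then form an open subgroup of $\Gm$,
which must be $\Gm$.
\end{proof}

The first assertion also holds for an indecomposable object of $\calD$. Indeed, a
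minimal complex of projectives is a module over a graded finite-dimensional
algebra, and isomorphisms between minimal complexes in $\calD$ are represented by
isomorphisms of complexes.

We quote three results.

\begin{thm}[Rouquier {\cite[Sections~4 and~6]{Rou}}]\label{thm:Rouquier}
Let $A$ and $A'$ be algebras, and let $A'$ be graded.
\begin{enumerate}
\item Suppose that both are selfinjective and nonsimple, and that a bimodule $M$
without projective summands induces a stable equivalence of Morita type. Then
there are gradings of $A$ and $M$ that make $M$ a graded bimodule.
\item The same holds for a two-sided tilting complex between arbitrary algebras.
It then induces an equivalence $\Db(\gr A)\simeq\Db(\gr A')$, and the two
cocharacters correspond under an isomorphism $\Out^0(A)\cong\Out^0(A')$.
\end{enumerate}
\end{thm}

\begin{thm}[Rickard, Al-Nofayee, Linckelmann]\label{thm:simples}
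Let $A$ be a nonsimple selfinjective algebra.
\begin{enumerate}
\item Let $Y_1,\dots,Y_s$ generate $\Db(\mod A)$ as a triangulated category.
Suppose that $\Hom(Y_a,Y_b[i])=0$ for $i<0$, that $\dim\Hom(Y_a,Y_b)=\delta_{ab}$,
and that the Nakayama functor permutes the $Y_a$ up to isomorphism. Then there are
a selfinjective algebra $\Gamma$ and a standard equivalence
$\Db(\mod\Gamma)\to\Db(\mod A)$ that sends the simple modules to the $Y_a$.
\item A stable equivalence of Morita type between $A$ and a nonsimple
selfinjective algebra that sends simple modules to simple modules is induced by a
Morita equivalence.
\end{enumerate}
\end{thm}

Part (1) is \cite[Theorem~5.1]{Ric02} and \cite[Theorem~4]{Al}; see also
\cite[Section~3.2]{RR}. Part (2) is \cite[Theorem~2.1]{Lin}.

\begin{prp}[Asashiba {\cite[Proposition~A.2]{Asa26}}]\label{prop:tilting}
Twisted multifold extensions of the same type are derived equivalent.
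\end{prp}

\section{Graded models of a stable equivalence}\label{sec:model}

Fix a triangle equivalence $V:\calS\to\calS'$. The functor $VP:\calD\to\calS'$
need not lift to $\calD'$. We shall lift it after giving $B$ a suitable grading.
For a grading of $B$, put $\calT=\Db(\gr B)$.

\begin{dfn}\label{def:model}
A \emph{graded model} of $V$ consists of a grading $\delta$ of $B$ and triangle
functors $F:\calT\to\calD'$ and $\bar F:\calD\to\calS'$ with the following
properties.
\begin{enumerate}[label=\textup{(M\arabic*)}]
\item The functor $F$ is a graded lift of $\bar F$. That is, $F$ commutes with the
degree shifts, and $P'FY\cong\bar FY$ naturally in $Y\in\calT$, compatibly with
these shifts.
\item The restrictions of $\bar F$ and $VP$ to $\prj B$ are naturally isomorphic,
and $\bar F(DB)\cong VP(DB)$.
\item The maps $\calD(Y,Z)\to\calS'(\bar FY,\bar FZ)$ have linear retractions that
are natural in $Y$ and $Z$.
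\end{enumerate}
\end{dfn}

In particular, $F(Y(h))\cong G'^{-h}FY$ for every $h\in\bbZ$.

\begin{prp}\label{prop:Morita-model}
Suppose that $V$ is of Morita type. After composition with the functor induced by
an automorphism of $\La$, it has a graded model with $\bar F=VP$.
\end{prp}

\begin{proof}
Let $e_x$ be the idempotents of $\La$ corresponding to its objects. The
conjugations by the units $\sum c_xe_x$, with $c_x\in\kk^\times$, form a torus
that commutes with the covering grading. Choose a maximal torus $\bbT$ of
$\Aut^0(\La)$ containing both. It preserves the fixed algebra
$\prod_xe_x\La e_x$ of these conjugations. Being connected, it fixes the block
idempotents $e_x$ of that algebra. It also preserves the components of the
covering grading. Hence it preserves the ideal $I$.

Write $V=-\otimes_\La M$. Theorem~\ref{thm:Rouquier}(1), applied to the covering
grading of $\La'$, gives a grading $\mu$ of $\La$ for which $M$ is graded. All
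maximal tori of $\Aut^0(\La)$ are conjugate. After twisting $M$ by an automorphism
of $\La$, we may therefore assume that $\mu$ is a cocharacter of $\bbT$. It then
induces a grading $\delta$ of $B=\La/I$.

Let $F$ be the functor obtained by restricting a graded complex along $\La\to B$,
tensoring with $M$, and passing to the graded stable category of $\La'$. It is a
graded lift of $VP$, so (M1) and (M2) hold. The projection onto the summand $e=0$
in \eqref{eq:cover} gives (M3).
\end{proof}

\begin{lem}\label{lem:Serre}
In every graded model, $F$ is faithful and $F\bbS\cong\bbS F$.
\end{lem}

\begin{proof}
Composing the retraction in (M3) with the projection onto degree zero gives
natural retractions $r:\calD'(FY,FZ)\to\calT(Y,Z)$. Thus $F$ is faithful.

Write $\tr_Y:\Hom(Y,\bbS Y)\to\kk$ for the trace of Serre duality. There is a
unique morphism $\kappa_Y:F\bbS Y\to\bbS FY$ such that
\[
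 \tr_{FY}(\kappa_Yu)=\tr_Y(r(u))\qquad\text{for every }u:FY\to F\bbS Y.
\]
For $f:Y\to Z$ and $u:FZ\to F\bbS Y$ we have
\[
 \tr_{FZ}(\kappa_Z\circ F\bbS f\circ u)
 =\tr_Z(\bbS f\circ r(u))
 =\tr_Y(r(u)\circ f)
 =\tr_{FZ}(\bbS Ff\circ\kappa_Y\circ u).
\]
Hence $\kappa$ is natural. By the five lemma, it is enough to show that $\kappa_Q$
is invertible whenever $Q=B(a)[i]$.

Put $W=\bar FQ$. By (M2) and Lemma~\ref{lem:gap}, the map $\End(Q)\to\End(W)$
between the ungraded endomorphism algebras is bijective. So each morphism
$FQ\to F(Q(h))$ is $Fb$ for a unique $b:Q\to Q(h)$. For $u:Q(h)\to\bbS Q$ we have
\[
 \tr_{FQ}(\kappa_Q\circ Fu\circ Fb)=\tr_Q(ub).
\]
By Serre duality in $\calT$ and in $\calD'$, every morphism $F(Q(h))\to\bbS FQ$ is
therefore of the form $\kappa_Q\circ Fu$. Summing over $h$, we find that
$\calS'(W,P'\kappa_Q)$ is surjective.

By (M2) and \eqref{eq:cover}, the source and the target of $P'\kappa_Q$ are both
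isomorphic to $\bbS W$. We may thus identify $P'\kappa_Q$ with $\bbS w$ for some
$w\in\End(W)$. On $\calS'(W,\bbS W)=D\End(W)$, this morphism acts as the dual of
multiplication by $w$. The action is surjective, so $w$ is a unit. Hence
$P'\kappa_Q$ is invertible, and so is $\kappa_Q$.
\end{proof}

\section{Recovering the base and the twist}\label{sec:recover}

In this section $(\delta,F,\bar F)$ is a graded model of $V$. We write $-\delta$
for the grading with all degrees negated.

\begin{prp}[The drift inequality]\label{prop:drift}
We have
\[
 \dr(\delta)\leq\frac{d'}{(d'+1)n'}<\frac1{n'}.
\]
If $B$ and $B'$ are pure, then also $\dr(\delta)+\dr(-\delta)=0$. In particular,
$\delta$ is trivial under either hypothesis of Theorem~\ref{thm:main}.
\end{prp}

\begin{proof}
Put $X=FB$, and represent it by a complex of projective $B'$-modules in degrees
$[-c,c]$. Suppose that $H^i(\bbS^jB)_h\neq0$ with $j>2c$. Then $i\leq0$ and
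$\calT(B,\bbS^jB(h)[i])\neq0$. Put
\[
 m=j-n'h.
\]
Since $G'=\Psi\bbS^{n'}[n']$, Lemma~\ref{lem:Serre} gives
\begin{equation}\label{eq:nonzero}
 0\neq\calD'\bigl(X,G'^{-h}\bbS^jX[i]\bigr)
 \cong\calD'\bigl(X,\Psi^{-h}\bbS^mX[i+m-j]\bigr).
\end{equation}
By \eqref{eq:amplitude}, the cohomology of $\Psi^{-h}\bbS^mX$ lies in degrees at
least $-c-d'\max\{m,0\}$. Thus \eqref{eq:nonzero} implies
\[
 m-j\geq i+m-j\geq-2c-d'\max\{m,0\}.
\]
Since $j>2c$, this forces $m>0$, and then
\begin{equation}\label{eq:m}
 (d'+1)m\geq j-2c.
\end{equation}
Hence $n'h=j-m\leq(d'j+2c)/(d'+1)$. This proves the first assertion.

Now let $B$ and $B'$ be pure, with constants $\sigma$ and $\sigma'$. By
\eqref{eq:m}, $m$ tends to infinity with $j$. Purity of $B$ gives
$i=-\sigma j+o(j)$. Purity of $B'$ and \eqref{eq:nonzero} give
$i+m-j=-\sigma'm+o(m)$. It follows that $m/j$ tends to $(1+\sigma)/(1+\sigma')$,
uniformly over all the pairs $(i,h)$ that occur. So $h/j$ tends uniformly to a
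number $w$. Therefore $\dr(\delta)=w$ and $\dr(-\delta)=-w$.

If $\delta$ is nontrivial, then so is $-\delta$, and both drifts are at least
$\dr(B)$. This contradicts the first assertion under (A), and the second under
(B).
\end{proof}

\begin{prp}[Recovering the type]\label{prop:recover}
Suppose that $\delta$ is trivial. Then $n=n'$, and there is a triangle equivalence
$F_0:\calD\to\calD'$ such that
\[
 P'F_0\cong\bar F,\qquad \Psi F_0|_{\prj B}\cong F_0\Phi|_{\prj B}.
\]
Moreover, $\La$ and $\La'$ have the same type.
\end{prp}

\begin{proof}
Since $\delta$ is trivial, $\calT$ is the orthogonal sum of the degree shifts of a
copy of $\calD$. Let $F_0$ be the restriction of $F$ to this copy. Then
$P'F_0\cong\bar F$. By Lemma~\ref{lem:Serre}, $F_0$ is faithful and commutes with
$\bbS$. Put $X=F_0B$. We have $B\subseteq\End(X)$ and $\End(P'X)\cong B$. Hence
\begin{equation}\label{eq:degree-zero}
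 \End(X)=B,\qquad \calD'(X,G'^hX)=0\quad(h\neq0).
\end{equation}

\medskip
\noindent\textbf{(1) The $n$th power of the Nakayama functor.}
By (M2) and \eqref{eq:cover}, there are natural isomorphisms of functors on
$\prj B$
\[
 P'F_0\cong VP\cong VPN^n\Phi\cong N^nVP\Phi\cong P'N^nF_0\Phi.
\]
Denote their composite by $\eta$. For an indecomposable projective module $Q$,
there is an integer $f(Q)$ with $N^nF_0\Phi Q\cong G'^{f(Q)}F_0Q$. By
\eqref{eq:degree-zero}, $\eta_Q$ is homogeneous, and its degree is determined by
$f(Q)$. If there is a nonzero morphism $Q\to Q_1$ between indecomposable
projectives, naturality gives $f(Q)=f(Q_1)$. Since $B$ is connected, $f$ is
constant. Thus
\begin{equation}\label{eq:return}
 G'^fF_0\cong N^nF_0\Phi\qquad\text{on }\prj B.
\end{equation}
As $\Phi B\cong B$, we obtain $G'^{fe}X\cong N^{ne}X$ for every $e\in\bbZ$.
Equivalently,
\[
 \Psi^{fe}X\cong N^{(n-n'f)e}X\qquad(e\in\bbZ).
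\]
The cohomology of the left side stays in a fixed range of degrees. By
\eqref{eq:amplitude}, this is true of the right side only if $n=n'f$. In
particular, $f\geq1$.

\medskip
\noindent\textbf{(2) A count of dimensions.}
Fix $i\in\bbZ$. Since $V$ is an equivalence and $VPB\cong P'X$, formula
\eqref{eq:cover} for $\La$ and for $\La'$ gives an equality of finite sums
\[
 \sum_{e\in\bbZ}\dim\calD(B,N^{ne}B[i])
 =\sum_{h\in\bbZ}\dim\calD'(X,G'^hX[i]).
\]
On the other hand, $F_0$ gives an injection
\[
 \calD(B,N^{ne}B[i])\longrightarrow
 \calD'(X,N^{ne}X[i])\cong\calD'(X,G'^{fe}X[i])
\]
for each $e$. Hence all these injections are bijective, and
\begin{equation}\label{eq:divisible}
 \calD'(X,G'^hX[i])=0\qquad\text{if }f\nmid h.
\end{equation}
The case $e=0$ shows that $F_0$ is fully faithful.

\medskip
\noindent\textbf{(3) Conclusion.}
The image of $F_0$ is an admissible subcategory of $\calD'$, because $B$ has
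finite global dimension. It is stable under $\bbS$ and $\bbS^{-1}$, so its left
and right orthogonals coincide. It is therefore a direct factor of $\calD'$. Since
$B'$ is connected, $F_0$ is an equivalence.

In particular $\calD'(X,G'X[i])\neq0$ for some $i$. By \eqref{eq:divisible},
$f=1$, and so $n=n'$. Cancelling $N^n$ in \eqref{eq:return} gives
$\Psi F_0\cong F_0\Phi$ on $\prj B$.

By \cite{Ric91} there is a standard equivalence $U$ that agrees with $F_0$ on
$\prj B$. Then $\Psi U$ and $U\Phi$ are standard equivalences with isomorphic
restrictions to $\prj B$. A two-sided tilting complex whose functor restricts to
the identity on $\prj B$ is concentrated in degree zero, and naturality identifies
it with the bimodule $B$; compare \cite[Lemma~4.1]{Asa26}. Hence
$\Psi U\cong U\Phi$.
\end{proof}

\section{Lifting to a derived equivalence}\label{sec:lift}

We lift the images of the simple modules one layer at a time. The following lemma
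compares morphisms in the derived and in the stable category of $\widehat B$.

\begin{lem}\label{lem:layers}
For $Y,Z\in\calD$ and $a\in\bbZ$, we have
\[
 \Db(\mod\widehat B)(JY,\nu_B^aJZ)\cong
 \begin{cases}
 0,&a>0,\\
 \calD(Y,N^aZ),&a\leq0.
 \end{cases}
\]
\end{lem}

\begin{proof}
In the second case the map is induced by the quotient functor to
$\umod\widehat B$. By induction on the lengths of the complexes, we may assume
that $Y$ is a module and $Z$ is a shifted module. Splice the minimal projective
and injective resolutions of $JY$ to obtain a complete resolution. The terms of
the projective resolution have their tops in layers $\leq0$. They have no nonzero
morphisms to a module in a layer $a>0$, which proves the first case. The terms of
the injective resolution have their tops in layers $\geq1$. They have no nonzero
morphisms to a module in a layer $a\leq0$. So for $a\leq0$ the projective
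resolution and the complete resolution give the same Hom complex.
\end{proof}

\begin{prp}\label{prop:lift}
Suppose that $V$ is of Morita type and has a graded model with $\bar F=VP$ and
with trivial grading. Then $V$ is induced by a standard derived equivalence.
\end{prp}

\begin{proof}
Let $F_0$ be as in Proposition~\ref{prop:recover}, and let $S_x$ be the simple
$B$-modules. The object $F_0S_x$ is determined by the dimensions of the spaces
$\calD'(F_0Q,F_0S_x[i])$, with $Q$ indecomposable projective. Hence
$\Psi F_0S_x\cong F_0S_{\phi x}$. In $\Db(\mod\widehat{B'})$ put
\[
 Y_{x,a}=\nu_{B'}^a\,J'F_0S_x\qquad(a\in\bbZ).
\]
The generator $\widehat\psi\nu_{B'}^n$ sends $Y_{x,a}$ to $Y_{\phi x,a+n}$, up to
isomorphism.

By Lemma~\ref{lem:layers}, the space $\Hom(Y_{x,0},Y_{y,a}[i])$ vanishes for
$a>0$, and is isomorphic to $\calD(S_x,N^aS_y[i])$ for $a\leq0$. For $a<0$, the
cohomology of $N^aS_y$ lies in positive degrees. So for $i\leq0$ this space is
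zero unless $a=i=0$ and $x=y$, in which case it is $\kk$.

Push the objects $Y_{x,a}$ with $0\leq a<n$ down to $\Db(\mod\La')$. By the
covering formula for derived categories, they satisfy the conditions on morphisms
in Theorem~\ref{thm:simples}(1). The Nakayama functor permutes them. They generate
$\Db(\mod\La')$, because the objects $F_0S_x$ generate $\calD'$ and every simple
$\La'$-module comes from one of the layers $0,\dots,n-1$. Hence they are the
images of the simple modules under a standard equivalence
$W:\Db(\mod\Gamma)\to\Db(\mod\La')$.

In $\calS'$ these objects become
\[
 N^aP'F_0S_x\cong VN^aPS_x\qquad(0\leq a<n).
\]
These are the images under $V$ of the simple $\La$-modules. Let $\bar W$ be the
stable equivalence of Morita type induced by $W$ \cite{Ric91}. Then
$\bar W^{-1}V$ sends simple modules to simple modules. By
Theorem~\ref{thm:simples}(2) it is induced by a Morita equivalence. The composite
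of this equivalence with $W$ induces $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:tilting} gives (3) $\Rightarrow$ (1), and \cite{Ric91} gives
(1) $\Rightarrow$ (2).

Let $V$ be a stable equivalence of Morita type. Composing $V$ with an automorphism
does not affect whether it lifts. By Proposition~\ref{prop:Morita-model}, we may
therefore assume that $V$ has a graded model with $\bar F=VP$. Its grading is
trivial by Proposition~\ref{prop:drift}. Proposition~\ref{prop:recover} now proves
(3), and Proposition~\ref{prop:lift} shows that $V$ lifts.

Clearly (2) implies (2$'$). If $n\geq\max\{2,2d\}$, every triangle equivalence has
a graded model by Proposition~\ref{prop:triangle-model}. Then
Propositions~\ref{prop:drift} and~\ref{prop:recover} give
(2$'$) $\Rightarrow$ (3).
\end{proof}

\section{Explicit bounds for the drift}\label{sec:bounds}

In this section we prove Theorem~\ref{thm:bounds}. Fix a grading $\delta$ of $B$.
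Any $Y,Z\in\calT$ are built from finitely many objects $B(h)[i]$ by cones and
direct summands. It follows that
\begin{equation}\label{eq:any-objects}
 \limsup_{j\to\infty}\frac1j
 \sup\{h\mid\calT(Y,\bbS^jZ(h)[i])\neq0\text{ for some }i\}\leq\dr(\delta).
\end{equation}
So $\dr(\delta)$ depends only on the category $\calT$ with its degree shift. By
Theorem~\ref{thm:Rouquier}(2), $\dr(B)$ is a derived invariant. Comparing two
generators of $\calD$ in the same way shows that purity is a derived invariant.

If $\Out^0(B)$ is unipotent, every cocharacter of $\Aut(B)$ is inner. The Lie
algebra of $\Out(B)$ embeds in $HH^1(B)$, so this applies when $HH^1(B)=0$. This
proves Theorem~\ref{thm:bounds}(1). The next three subsections prove (2), (3) and
(4).

\subsection{Smooth projective varieties}

Let a tilting complex identify $\calD$ with $\Db(\coh X)$, where $X$ is a smooth
projective variety of dimension $m$. The standard autoequivalences form a locally
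algebraic group, which depends only on the underlying dg category
\cite[Corollary~3.24]{TV}. Its identity component is $\Out^0(B)$ by \cite{Yek},
and is $\Aut^0(X)\times\Pic^0(X)$ by \cite[Section~4]{Rou} and \cite{Ros}. A
torus has no nontrivial homomorphism to an abelian variety. Hence a nontrivial
grading $\delta$ acts on $\calD$ through a nontrivial action of $\Gm$ on $X$.

Let $x$ be a fixed point. The object $\calO_x$ is isomorphic to all its twists. By
Lemma~\ref{lem:gradable} and the remark after it, $\calO_x$ lifts to an object
$Y\in\calT$. Since $\End(\calO_x)=\kk$, the resulting grading on
\[
 \Ext^*(\calO_x,\calO_x)=\textstyle\bigwedge^*T_xX
\]
is the grading by the weights of the tangent space, up to a sign that does not
depend on $x$. Let $w_x$ be the degree of $\bigwedge^mT_xX$. We have
$\bbS\calO_x\cong\calO_x[m]$ and $\calT(Y,\bbS Y)\neq0$, and therefore
$\bbS Y\cong Y(w_x)[m]$. Thus
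\[
 \calT\bigl(Y,\bbS^jY(-jw_x)[-jm]\bigr)\neq0\qquad(j\geq0).
\]
By \eqref{eq:any-objects}, $\dr(\delta)\geq-w_x$.

Consider the open cells of the Bia\l ynicki-Birula decompositions \cite{BB} for
the action and for its inverse. They provide a fixed point at which all weights
are nonnegative, and one at which all weights are nonpositive. At neither point do
all weights vanish, since the action is nontrivial. So $w_x\leq-1$ for some $x$,
and $\dr(\delta)\geq1$.

\subsection{The graded Coxeter polynomial}

Let $C=C(z)$ be the matrix whose columns are the graded dimension vectors of the
indecomposable projective modules. Its entries lie in $\bbZ[z,z^{-1}]$, and it is
invertible over this ring. For any matrix $A(z)$ put $A^*=A(z^{-1})^{\mathrm T}$.
The columns of $C^*$ are the graded dimension vectors of the indecomposable
injective modules. Hence $\bbS$ acts on graded dimension vectors by $C^*C^{-1}$.
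We put
\begin{equation}\label{eq:coxeter}
 p_\delta(x,z)=\det(x-C^*C^{-1})=x^l+c_1(z)x^{l-1}+\dots+c_l(z).
\end{equation}

\begin{lem}\label{lem:coxeter}
If some $c_i(z)$ contains a positive power of $z$, then $\dr(\delta)\geq1/l$.
\end{lem}

\begin{proof}
Extend the degree in $z$ to an algebraic closure of $\mathbb Q((z^{-1}))$. The
coefficient $c_i$ is, up to sign, a sum of products of $i$ eigenvalues of
$C^*C^{-1}$. So some eigenvalue has degree at least $1/i\geq1/l$. The degree of an
eigenvalue of a matrix is at most the largest degree of an entry. Hence
$(C^*C^{-1})^j$ has an entry of degree at least $j/l$. It follows that
$(C^*C^{-1})^jC$ has an entry of degree at least $j/l-c$, with $c$ independent of
$j$. The columns of this matrix are the classes of the indecomposable summands of
$\bbS^jB$. So $\bbS^jB$ has cohomology in an internal degree at least $j/l-c$.
\end{proof}

If $B$ is triangular, then $\det C=1$ and $p_\delta=\det(xC-C^*)$. Transposing
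gives
\[
 p_\delta(x,z^{-1})=(-x)^l\,p_\delta(x^{-1},z).
\]
Thus $p_\delta$ contains a positive power of $z$ as soon as it depends on $z$.
This proves Theorem~\ref{thm:bounds}(3).

\subsection{Hereditary algebras}

By derived invariance, we may assume for (4) that $B=\kk Q$. For a grading
$\delta$ we can choose the arrows to be homogeneous. Let $A=A(z)$ be the graded
adjacency matrix, so that $C^{-1}=1-A$. Then
\[
 p_\delta(-q,z)=(-1)^l\det\bigl((1+q)-(A+qA^*)\bigr).
\]
For real $q,z>0$, the matrix $A+qA^*$ has nonnegative entries. Let $\rho(q,z)$ be
its spectral radius. Since $A$ is nilpotent, we can fix $q>0$ so small that
$\rho(q,1)<1+q$. Then $p_\delta(-q,1)\neq0$.

Suppose that $\delta$ is nontrivial. Then the underlying graph of $Q$ has a closed
walk of positive total degree, where an arrow traversed backwards contributes
minus its degree. Hence $\rho(q,z)\to\infty$ as $z\to\infty$. By continuity,
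$\rho(q,z_0)=1+q$ for some $z_0>1$. By the Perron--Frobenius theorem, $1+q$ is
then an eigenvalue, so $p_\delta(-q,z_0)=0$. Thus $p_\delta$ depends on $z$, and
(4) follows from (3). This completes the proof of Theorem~\ref{thm:bounds}.

\section{Consequences and examples}\label{sec:examples}

Taking $\La'=\La$ in Theorem~\ref{thm:main} gives the following.

\begin{cor}\label{cor:picard}
Suppose that $n\dr(B)\geq1$, or that $B$ is pure with $\dr(B)>0$. Then the
canonical homomorphism from the derived Picard group of $T_\phi^n(B)$ to its
stable Picard group is surjective.
\end{cor}

\begin{cor}\label{cor:fano}
Let $B$ and $B'$ be the endomorphism algebras of tilting complexes on smooth
projective varieties $X$ and $X'$, with $X$ Fano. If $T_\phi^n(B)$ and
$T_\psi^{n'}(B')$ are stably equivalent of Morita type, then $n=n'$ and
$X\cong X'$.
\end{cor}

\begin{proof}
Condition (A) holds by Theorem~\ref{thm:bounds}(2). So $n=n'$ and
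$\Db(\coh X)\simeq\Db(\coh X')$. The reconstruction theorem of Bondal and Orlov
\cite{BO} gives $X\cong X'$.
\end{proof}

\begin{exm}[Projective spaces]
Fix $m\geq1$, and consider all twisted multifold extensions whose base is derived
equivalent to $\bbP^m$. By \cite{BO}, the derived Picard group of such a base is
$\bbZ^2\times\PGL_{m+1}(\kk)$. The factor $\bbZ^2$ is generated by the shift and
by $-\otimes\calO(1)$.

A twist fixes a tilting complex $T$. It cannot involve a shift, because it
preserves the degrees in which $T$ has cohomology sheaves. It cannot involve a
nonzero power of $\calO(1)$, because it preserves their Hilbert polynomials, which
are not all constant. So every twist lies in $\PGL_{m+1}(\kk)$. Conversely, each
element of this group is a twist of the Beilinson algebra
$\End(\calO\oplus\dots\oplus\calO(m))$.

The derived equivalence classes of these extensions are therefore parametrized by
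the pairs consisting of an integer $n\geq1$ and a conjugacy class in
$\PGL_{m+1}(\kk)$. The same pairs parametrize the classes under stable equivalence
of Morita type. For $m=1$ this is the Kronecker row of \cite[Theorem~6.1]{Asa26}.
\end{exm}

\begin{rmk}[Generalized multifold extensions]
Let $B$ be triangular, and let $g$ be an automorphism of $\widehat B$ that shifts
every layer by an integer $n>0$. By \cite[Corollary~4.7]{AKNY}, the algebra
$\widehat B/\langle g\rangle$ is isomorphic to $T_{g_0}^n(B)$, where $g_0$ is the
restriction of $g\nu_B^{-n}$ to layer $0$. Hence Theorem~\ref{thm:main} applies to
generalized multifold extensions of triangular algebras as well.
\end{rmk}

The next example shows that the hypotheses of Theorem~\ref{thm:main} cannot be
omitted.

\begin{exm}\label{ex:cut}
Let $B$ be the path algebra with arrows $\alpha:0\to1$, $\beta:1\to2$ and
$\gamma:0\to2$, with paths composed from left to right. Its trivial extension is a
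Brauer graph algebra with two further arrows $\xi,\eta:2\to0$ and special cycles
$\alpha\beta\xi$ and $\gamma\eta$. Removing $\xi$ and $\gamma$ leaves the algebra
$B'$ given by the oriented cycle $\alpha\beta\eta$ with relations
$\beta\eta=\eta\alpha=0$. This algebra has global dimension three. Since one arrow
was removed from each special cycle, $B\ltimes DB\cong B'\ltimes DB'$ by
\cite{Sch}. But the quiver of a piecewise hereditary algebra has no oriented cycle
\cite[Chapter~IV]{Hap}. So $B'$ is not derived equivalent to $B$, although
$\dr(B)>0$ and $B$ is pure.
\end{exm}

\begin{rmk}[Scope of the classification]
We have not classified the extensions for which both (A) and (B) fail. This
includes every base of drift zero. We do not know whether stable equivalence of
Morita type implies derived equivalence in these cases. We make no claim about
(2$'$) when $n<\max\{2,2d\}$; for bases of tree or affine type it is covered by
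\cite{Asa02,Asa26}. Finally, both algebras in Theorem~\ref{thm:main} are assumed to
be twisted multifold extensions. We do not describe all the selfinjective algebras
that are stably equivalent to $\La$.
\end{rmk}

\appendix

\section{Triangle equivalences without a bimodule}\label{app:triangle}

Theorem~\ref{thm:Rouquier} is not available for an arbitrary triangle equivalence.
We replace it by the vanishing in Lemma~\ref{lem:gap}. We use two standard facts
about the enveloping algebra $B^{\mathrm e}$: the bimodule $B$ has projective
dimension $d$, and $\gldim B^{\mathrm e}=2d$.

\begin{prp}\label{prop:triangle-model}
If $n\geq\max\{2,2d\}$, then every triangle equivalence $V:\calS\to\calS'$ has a
graded model.
\end{prp}

\begin{proof}
\noindent\textbf{(1) The grading.}
Since $n\geq2$, Lemma~\ref{lem:gap} shows that the $\La'$-module $VPB$ has no
self-extensions. By Lemma~\ref{lem:gradable}, each of its indecomposable summands
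admits a grading. Thus $VPB\cong P'X$ for some $X\in\calD'$. The isomorphism
\[
 B\cong\End(P'X)\cong\bigoplus_{h\in\bbZ}\calD'(X,X(h))
\]
defines a grading $\delta$ of $B$.

\medskip
\noindent\textbf{(2) The functors.}
Choose a graded complete resolution $\mathbf X$ of $X$. Let $\calE$ be the dg
algebra spanned by its homogeneous endomorphisms. It carries an internal grading,
and
\[
 H^0\calE=B,\qquad H^i\calE=0\quad(0<|i|<n).
\]
We lift the identity of $B$ to an $A_\infty$-morphism $(f_m):B\to\calE$ that
preserves the internal grading. Suppose that $m\geq3$ and that
$f_1,\dots,f_{m-1}$ have been chosen. The obstruction to constructing $f_m$, after
a possible change of $f_{m-1}$, lies in $HH^m(B,H^{2-m}\calE)$; see
\cite[Appendix~B]{LH}. If $m-2<n$, the coefficient bimodule is zero. Otherwise
$m>d$, and the Hochschild cohomology group is zero. Passing to homogeneous
components at each step, we obtain the required morphism.

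We therefore have morphisms of internally graded dg algebras
$B\leftarrow\widetilde B\to\calE$, of which the first is a quasi-isomorphism.
Identify the derived categories of $\widetilde B$ and $B$. The functor
$-\oL_{\widetilde B}\mathbf X$, applied to graded and to ungraded perfect
complexes, gives $F$ and $\bar F$. They satisfy (M1), and $\bar F\cong VP$ on
$\prj B$.

\medskip
\noindent\textbf{(3) The retractions.}
Regard $\calE$ as an object of the derived category of $B^{\mathrm e}$. There is a
natural isomorphism
\[
 \calS'(\bar FY,\bar FZ)\cong\Hom_{\calD(\operatorname{Mod}B)}(Y,Z\oL_B\calE).
\]
Under it, the action of $\bar F$ on morphisms is induced by the unit $B\to\calE$.
The cone $K$ of the unit has no cohomology in degrees $|i|<n$. On the other hand,
$B[1]$ has an injective resolution over $B^{\mathrm e}$ in degrees $[-1,2d-1]$.
Since $n\geq\max\{2,2d\}$, every morphism $K\to B[1]$ is zero. Hence the unit is a
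split monomorphism, which proves (M3).

\medskip
\noindent\textbf{(4) Comparison on modules.}
It remains to show that $\bar F(DB)\cong VP(DB)$. For a projective module $Q$, let
$\beta_Q:\bar FQ\to VPQ$ be the natural isomorphism from step (2). We prove by
induction on the projective dimension of a module $M$ that there is an isomorphism
$\beta_M:\bar FM\to VPM$ satisfying
\begin{equation}\label{eq:beta}
 \beta_M\circ\bar Fq=VPq\circ\beta_Q
 \qquad\text{for all }q:Q\to M\text{ with }Q\text{ projective}.
\end{equation}
Choose an exact sequence
\[
 0\to L\xrightarrow{u}Q_0\xrightarrow{p}M\to0
\]
with $Q_0$ projective, and suppose that $\beta_L$ has been constructed. We have
$n>d$, so $VP$ is fully faithful on $\mod B$ by Lemma~\ref{lem:gap}. Hence
\[
 \beta_{Q_0}\circ\bar Fu\circ\beta_L^{-1}=VPu'
\]
for a unique $u':L\to Q_0$. By \eqref{eq:beta} for $L$, we have $u'q=uq$ for every
morphism $q$ from a projective module to $L$. So $u'=u$. The pair
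$(\beta_L,\beta_{Q_0})$ therefore extends to an isomorphism of triangles. Its
third component $\beta_M$ satisfies \eqref{eq:beta} for $q=p$. It then satisfies
\eqref{eq:beta} for every $q$, since every $q$ factors through $p$. Taking $M=DB$
completes the proof of (M2).
\end{proof}

\end{document}
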